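\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\FOMOD}{\mathbf{FO{+}MOD}}
\newcommand{\Arb}{\mathrm{Arb}}
\newcommand{\Reg}{\mathcal{R}eg}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\AC}{\mathbf{AC^0}}
\newcommand{\ACC}{\mathbf{ACC}}
\newcommand{\NC}{\mathbf{NC^1}}
\newcommand{\grid}{\mathcal{G}}

\title{Two Layers of Modular Counting\\ with Arbitrary Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the regular languages recognized by two layers of counting gates, with any moduli
and any accepting sets. We consider the \emph{solvability question}: can such circuits
recognize a regular language that modular quantifiers with regular predicates cannot define?
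Our tool is a correlation bound against matrices of low rank modulo an arbitrary integer.
It is tight up to a constant factor in the rank, and it does not depend on the prime
factors of the modulus.

We give three applications to non-solvable regular languages. First, they need $\Omega(n^2)$
gates in depth-two $\MOD_m$ circuits for every fixed $m$, and $n^{3/2-o(1)}$ gates in
depth-two circuits of arbitrary symmetric gates. Second, they still need $n^{1+\Omega(1)}$
gates when Boolean circuits of any constant depth are placed below and above the two modular
layers. Third, the Straubing Conjecture for first-order logic with counting holds for
two-variable sentences with two consecutive layers of modular quantifiers and arbitrary
numerical predicates.
\end{abstract}

\section{Introduction}

The Straubing Conjecture~\cite{Straubing94} says that non-regular numerical predicates do
not help to define regular languages. For first-order logic with modular quantifiers it says
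that the regular languages of $(\FOMOD)[\Arb]$ are those of $(\FOMOD)[\Reg]$, which we call
\emph{solvable}. This is equivalent to the separation of $\ACC$ from
$\NC$~\cite{Barrington89,BCST92}.

\subsection{Beyond Monadic Predicates}

Fijalkow and Paperman~\cite{FP17} proved the conjecture for every fragment with monadic
predicates, by substituting regular predicates for arbitrary ones. They also observed that
substitution fails for binary predicates. With binary predicates, nested modular quantifiers
describe circuits with unrestricted wiring, and one needs circuit lower bounds.

For a single prime, these are due to Razborov and Smolensky~\cite{Razborov87,Smolensky87}.
For composite moduli the difficulty appears with two layers of $\MOD_6$ gates. Exponential
bounds are known when the output gate has a prime power modulus, or accepts only $0$, or only
the non-zero residues, for suitable functions in each case~\cite{BST90,KP97,GT00}; see
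Tomar~\cite{Tomar26} for the most recent ones. Caussinus~\cite{Caussinus96} pointed out that
the known methods do not handle general accepting sets, such as $\set{0,1}\subseteq\Z_6$.

For general accepting sets, the published bounds are linear in the number of gates and
slightly superlinear in the number of wires~\cite{CGPT06}; see the recent account of
Pago~\cite{Pago26}, who settles the case of symmetric circuits. We know of no published
superlinear gate bound for a language in $\mathbf{P}$. The superpolynomial bounds of
Williams~\cite{Williams14} concern languages far above $\mathbf{P}$. The polynomial bounds
of~\cite{KW16} and~\cite[Section~7]{Tomar26} concern threshold gates in the bottom layer,
rather than modular ones.

\subsection{A Quadratic Lower Bound}

Our goal is the following question:
\begin{center}
\emph{How many counting gates, in two layers, does a non-solvable regular language need?}
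\end{center}
When the variables are split between two parties, the input of the top gate is a matrix of
low rank modulo $m$. Our first contribution is an explicit $N\times N$ matrix that has small
correlation with every matrix of rank $c\log^2 N$ modulo $m$, where $c>0$ depends only on $m$
and on the required correlation. Our second contribution is to embed it, with linear length,
in every non-solvable regular language. This gives the following bounds.
\begin{enumerate}
\item Depth-two $\MOD_m$ circuits need $\Omega(n^2)$ gates, whatever the accepting sets.
\item Depth-two circuits of symmetric gates need $\Omega(n^{3/2}/\log^{5/2}n)$ gates.
\item A threshold gate over depth-two $\MOD_m$ circuits of fan-in $n^{2-\varepsilon}$ needs
total weight $2^{n^{\Omega(1)}}$.
\item With $\AC$ circuits below and above the two layers, $n^{1+\Omega(1)}$ gates are needed.
\end{enumerate}

The proof uses H\"older's inequality to pass from one entry of a matrix to a large square
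grid of entries. The low-rank matrix then depends only on a sum of rows and a sum of columns,
while the hard matrix depends on much more. Passing to sums in this way is the idea behind
Bourgain's two-source extractor~\cite{Bourgain05}. The moments that appear are the grid norms
of Kelley, Lovett and Meka~\cite{KLM24}, and we conclude with the Cauchy--Schwarz argument of
Babai, Nisan and Szegedy~\cite{BNS92}.

\subsection{Motivations from Logic}

Sentences with two variables give circuits with linearly many gates~\cite{KLPT06}, so
superlinear gate bounds are what the Straubing Conjecture requires for them. Our third
contribution is to prove the conjecture for two-variable sentences with two consecutive
layers of modular quantifiers. The moduli, the predicates, and the number of first-order
quantifiers outside and inside these layers are arbitrary.

We do not prove the full conjecture, and our bounds on the number of gates are polynomial.
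Such bounds are nevertheless of the right kind. By Allender and Kouck\'y~\cite{AK10}, a bound
$n^{1+\varepsilon}$ for a non-solvable word problem, with one $\varepsilon>0$ for all depths
and moduli, would separate $\ACC$ from $\NC$.

\subsection{Outline}

Section~\ref{sec:layers} describes two layers of counting in terms of logic, one-scan
programs and exponential sums. Section~\ref{sec:question} proves the correlation bound and
transfers it to non-solvable groups. Section~\ref{sec:applications} derives the circuit lower
bounds and the result on the Straubing Conjecture.

\section{Two Layers of Counting}\label{sec:layers}

This section fixes the models and reduces them to a single complexity measure. Logarithms are
in base $2$, we write $e(t)=\exp(2\pi \mathrm{i}t)$, and expectations are uniform.

\subsection{Predicates and Quantifiers}

A numerical predicate of arity $k$ specifies a $k$-ary relation on positions for each word
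length. We write $\Arb$ for the class of all of them and $\Reg$ for the regular
ones~\cite{Straubing94}. Formulae of $\FOMOD$ use letter predicates, numerical predicates,
Boolean connectives, first-order quantifiers, and modular quantifiers, which test the number
of witnesses modulo a constant.

\begin{theorem}[\cite{BCST92,Straubing94}]\label{thm:solvable}
Let $L\subseteq A^*$ be regular, with syntactic morphism $\eta$. Then $L$ is in
$(\FOMOD)[\Reg]$ if, and only if, for every $t\ge1$ all groups contained in $\eta(A^t)$ are
solvable.
\end{theorem}

\subsection{Gates as One-scan Programs}

A \emph{commutative gate} of \emph{width} $w$ on $A^n$ is a one-scan program over a
commutative monoid $M$ with at most $w$ elements. It is given by maps $\theta_i:A\to M$ and a
set $S\subseteq M$, and it outputs $1$ on $u$ when
\[
\theta_1(u_1)+\dots+\theta_n(u_n)\in S\enspace.
\]
A \emph{symmetric gate} of \emph{multiplicity} $b$ is defined in the same way, with $M=\N$
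and $\theta_i:A\to\set{0,\dots,b}$. By default $b=1$.

\begin{example}
Conjunctions and disjunctions of letter tests have width $2$. Counting modulo $m$, with any
coefficients and any accepting set, has width $m$. A Boolean combination of $j$ gates of
width $w$ has width $w^j$. Majority is a symmetric gate.
\end{example}

A $\MOD_m$ \emph{gate over} Boolean functions $g_1,\dots,g_s$ tests whether $\sum_j c_jg_j$
belongs to $S$, for some $c_j\in\Z_m$ and $S\subseteq\Z_m$. A symmetric gate with fewer than
$m$ incoming wires is a special case.

\subsection{Phases and Weight}

A \emph{phase} of modulus $m$ and size $s$ is a function
\[
\Psi=e\Bigl(\frac{c_1g_1+\dots+c_sg_s}{m}\Bigr)\enspace,
\]
where the $c_j$ are integers and the $g_j$ are gates, of a kind to be specified. A
\emph{representation} of a Boolean function $\varphi$ is a linear combination
$\sum_\nu\alpha_\nu\Psi_\nu$ of phases, with $\alpha_\nu\in\mathbb{C}$, such that on every
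input
\[
(-1)^{\varphi}\cdot\mathrm{Re}\sum_\nu\alpha_\nu\Psi_\nu\ \ge\ 1\enspace.
\]
Its \emph{weight} is $\sum_\nu|\alpha_\nu|$. Different phases may use different gates.

\begin{lemma}\label{lem:fourier}
Let $\varphi$ be a Boolean function of $D$ gates $\MOD_m$ over $g_1,\dots,g_s$. Then
$(-1)^\varphi$ equals a linear combination of phases of modulus $m$ over $g_1,\dots,g_s$, of
weight at most $m^{D/2}$.
\end{lemma}

\begin{proof}
The function $(-1)^\varphi$ depends only on $D$ sums modulo $m$. Expand it in the characters
of $\Z_m^D$. Each character gives a phase. The squared moduli of the $m^D$ coefficients sum to
$1$, so their moduli sum to at most $m^{D/2}$. \qed
\end{proof}

\section{The Solvability Question}\label{sec:question}

In this section we show that products in a non-solvable group have no representation of small
size and small weight. We first bound correlations with low-rank matrices by a grid moment,
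then exhibit a function whose grid moment is small, and finally compute this function in the
group.

\subsection{A Correlation Bound}

Let $X$ and $Y$ be finite sets. A matrix $M:X\times Y\to\Z_m$ has \emph{rank at most $r$ on}
$B\subseteq Y$ if there are vectors $u_x,v_y\in\Z_m^r$ such that
$M(x,y)=\langle u_x,v_y\rangle$ for all $x\in X$ and $y\in B$.

For $k,\ell\ge1$, let $x=(a_h,a'_h)_{h\le k}$ and $y=(b_h,b'_h)_{h\le k}$, where all
components are in $\Ftwo^\ell$. Our hard function, on $4k\ell$ bits, is
\[
f_{k,\ell}(x,y)=\sum_{h=1}^k\langle a_h,b_h\rangle\cdot\langle a'_h,b'_h\rangle
\quad\in\Ftwo\enspace.
\]

\begin{theorem}\label{thm:correlation}
Let $\ell\ge100$ be a multiple of $4$, let $m\ge2$, and let $M$ have rank at most $r$ on $B$.
If $r\log m\le k\ell^2/80$, then
\[
\Bigl|\E_{x,y}\,(-1)^{f_{k,\ell}(x,y)}\,\mathbf{1}_B(y)\,e\bigl(M(x,y)/m\bigr)\Bigr|
\ \le\ 2^{-k/20}\enspace.
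\]
\end{theorem}

The bound on $r$ is tight up to a constant factor, since $f_{k,\ell}$ itself has rank at most
$k\ell^2$ modulo $2$. The proof rests on two lemmas about the \emph{grid moments} of a
function $F:X\times Y\to\set{-1,1}$, defined by
\[
\grid_t(F)=\E_{x_1,\dots,x_t}\ \E_{y_1,\dots,y_t}\ \prod_{i,j\le t}F(x_i,y_j)\enspace.
\]

\begin{lemma}[Grid Lemma]\label{lem:grid}
Let $t\ge 2$ be even and let $M$ have rank at most $r$ on $B$. Then
\[
\Bigl|\E_{x,y}F(x,y)\,\mathbf{1}_B(y)\,e\bigl(M(x,y)/m\bigr)\Bigr|^{t^2}
\ \le\ m^r\cdot\grid_{2t}(F)^{1/4}\enspace.
\]
\end{lemma}

\begin{proof}
Put $H(x,y)=F(x,y)\mathbf{1}_B(y)e(\langle u_x,v_y\rangle/m)$. Write $z^{[i]}$ for $z$ if $i$
is even and for its complex conjugate if $i$ is odd, so that
$|z|^t=\prod_{i\le t}z^{[i]}$. For $\bar x\in X^t$, put
$R(\bar x)=\E_y\prod_{i\le t}H(x_i,y)^{[i]}$. By convexity,
\[
|\E H|^t\ \le\ \E_y\bigl|\E_xH(x,y)\bigr|^t\ =\ \E_{\bar x}R(\bar x)\enspace.
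\]
Using convexity again,
\begin{equation}\label{eq:holder}
|\E H|^{t^2}\ \le\ \E_{\bar x}|R(\bar x)|^t
\ =\ \E_{\bar x,\bar y}\ \prod_{i,j\le t}H(x_i,y_j)^{[i+j]}\enspace.
\end{equation}
Define
\[
\mathbf{F}(\bar x,\bar y)=\prod_{i,j\le t}F(x_i,y_j),\qquad
U(\bar x)=\sum_{i\le t}(-1)^iu_{x_i},\qquad
V(\bar y)=\sum_{j\le t}(-1)^jv_{y_j}\enspace.
\]
By bilinearity, the product in~\eqref{eq:holder} is
\[
\mathbf{F}(\bar x,\bar y)\cdot\mathbf{1}_{B^t}(\bar y)\cdot
e\bigl(\langle U(\bar x),V(\bar y)\rangle/m\bigr)\enspace.
\]
The vector $V(\bar y)$ takes at most $m^r$ values, however large $t$ is. Splitting according
to this value writes the right-hand side of~\eqref{eq:holder} as a sum of at most $m^r$ terms
$\E\,\mathbf{F}(\bar x,\bar y)\alpha(\bar x)\beta(\bar y)$ with $|\alpha|,|\beta|\le1$. By two
applications of the Cauchy--Schwarz inequality, the fourth power of the modulus of each term
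is at most
\[
\E\ \mathbf{F}(\bar x,\bar y)\,\mathbf{F}(\bar x',\bar y)\,
\mathbf{F}(\bar x,\bar y')\,\mathbf{F}(\bar x',\bar y')\ =\ \grid_{2t}(F)\enspace.
\]
The lemma follows. \qed
\end{proof}

A single inner product would not do: on a grid it only depends on the sum of the $x_i$ and
the sum of the $y_j$. A product of two inner products depends on two $\ell\times\ell$
matrices, and this is where the square comes from.

\begin{lemma}\label{lem:moment}
For $\ell\ge100$, we have $\grid_\ell\bigl((-1)^{f_{k,\ell}}\bigr)\le2^{-k\ell^2/10}$.
\end{lemma}

\begin{proof}
The $k$ summands of $f_{k,\ell}$ use disjoint variables, so it suffices to treat $k=1$. Let
$P,P'$ be the $\ell\times\ell$ matrices over $\Ftwo$ whose rows are the components $a,a'$ of
$x_1,\dots,x_\ell$. Let $Q,Q'$ be formed likewise from $y_1,\dots,y_\ell$. These four matrices
are independent and uniform, and
\[
\sum_{i,j}f_{1,\ell}(x_i,y_j)=\sum_{i,j}(PQ^T)_{ij}\,(P'Q'^T)_{ij}
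=\mathrm{tr}\bigl(QP^TP'Q'^T\bigr)\enspace.
\]
Averaging over $Q'$ shows that the grid moment is the probability that $QP^TP'=0$.

The corank of a product is at most the sum of the coranks. So if the product vanishes, one of
its three factors has corank at least $\kappa=\lceil\ell/3\rceil$. In such a matrix, some
$\kappa$ rows lie in the span of the other $\ell-\kappa$. For a uniform matrix and a given
choice of rows, this has probability at most $2^{-\kappa^2}$, and there are at most $2^\ell$
choices. The moment is therefore at most $3\cdot2^{\ell-\ell^2/9}$, which is at most
$2^{-\ell^2/10}$ for $\ell\ge100$. \qed
\end{proof}

We can now prove Theorem~\ref{thm:correlation}.

\begin{proof}
Let $\varepsilon$ be the quantity to bound. Lemma~\ref{lem:grid} with $t=\ell/2$ and
Lemma~\ref{lem:moment} give
$\varepsilon^{\ell^2/4}\le m^r2^{-k\ell^2/40}\le2^{-k\ell^2/80}$. \qed
\end{proof}

\subsection{Non-solvable Groups}

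The next lemma is a variant of Barrington's construction~\cite{Barrington89}. Two features
matter here: the length is linear, and the product takes exactly two values.

\begin{lemma}\label{lem:program}
Let $G$ be a finite non-solvable group. There are distinct $h_0,h_1\in G$ and a constant
$C\ge1$ with the following property. Whenever $n\ge Ck\ell$, there are $G$-valued functions
$z_1,\dots,z_n$ of $(x,y)$ such that each $z_i$ depends on at most one bit, each bit affects
at most $C$ of the $z_i$, and
\[
z_1\cdots z_n=h_{f_{k,\ell}(x,y)}\enspace.
\]
\end{lemma}

\begin{proof}
Let $H$ be a minimal non-solvable subgroup of $G$ and $N$ a maximal proper normal subgroup of
$H$. Then $N$ is solvable and $T=H/N$ is simple and non-abelian. By the Feit--Thompson
theorem~\cite{FT63}, $T$ has an element $\sigma$ of order $2$. Call \emph{polynomial} a
product of variables and constants; inverses are available as powers. By the theorem of
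Maurer and Rhodes~\cite{MR65}, every function $T^2\to T$ is given by a polynomial.

Fix a polynomial $\pi$ with $\pi(\sigma^i,\sigma^j)=\sigma^{ij}$ for $i,j\in\set{0,1}$. Then
$\sigma^{\langle a,b\rangle}=\prod_i\pi(\sigma^{a_i},\sigma^{b_i})$. Applying $\pi$ to each
pair of inner products and multiplying the $k$ results gives $\sigma^{f_{k,\ell}}$. This is a
product of $O(k\ell)$ factors, each depending on at most one bit, in which each bit occurs a
bounded number of times. Lift each factor to $H$, and let $g$ be a lift of $\sigma$. We obtain
a product $Z$ which is in $N$ if $f_{k,\ell}=0$ and in $gN$ if $f_{k,\ell}=1$.

It remains to collapse each of these cosets to a point. The conjugates of $\sigma$ generate
$T$, and $T=[T,T]$. So there is a polynomial $\kappa(z)$ over $H$ with
$\kappa(gN)\subseteq gN$ which is a product of commutators of products of conjugates of $z$.
It maps every normal subgroup $N'$ of $H$ into $[N',N']$. As $N$ is solvable, some iterate
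$\lambda$ of $\kappa$ satisfies $\lambda(N)=\set{1}$ and $\lambda(gN)\subseteq gN$. Put
\[
\mu(z)=g\cdot\lambda\bigl(g^{-1}\lambda(z)\bigr)\enspace.
\]
On $gN$, its value is $h_1=g$. On $N$, its value is $h_0=g\lambda(g^{-1})$, which is in $N$
because $g^{-1}N=gN$. The product $\mu(Z)$, padded with factors $1$, is as required. \qed
\end{proof}

Fix $h_0$ and $h_1$ as in the lemma. A function $\varphi:G^n\to\set{0,1}$ is
\emph{separating} if it takes one value on all tuples with product $h_0$ and the other value
on all tuples with product $h_1$.

\begin{theorem}\label{thm:weight}
Let $G$ be a finite non-solvable group and $b\ge1$. There is $c>0$ such that the following
holds for all integers $1\le k\le cn$ and $m\ge2$. A representation of a separating function
on $G^n$, by phases of modulus $m$ and size $s$, has weight at least $2^{k/20-1}$ in each of
these cases:
\begin{enumerate}
\item[(1)] the gates are commutative of width $w$, and $sw\log m\le cn^2/k$;
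\item[(2)] the gates are symmetric of multiplicity $b$, $k\ge\log n$, and
$s\log m\le c(n/k)^{3/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be given by Lemma~\ref{lem:program} and put $c=1/(1600\,bC^3)$. Let $\ell$ be the
largest multiple of $4$ with $Ck\ell\le n$. Then $\ell\ge100$ and $\ell\ge n/(2Ck)$, so
\begin{equation}\label{eq:budget}
\frac{k\ell^2}{80}\ \ge\ \frac{n^2}{320\,C^2k}\ =\ \frac{5bC\cdot cn^2}{k}\enspace.
\end{equation}
Substituting the functions $z_i$ of Lemma~\ref{lem:program} gives a representation of
$f_{k,\ell}$ or of its negation, with the same weight $W$. Averaging the defining inequality,
as in the discriminator lemma of~\cite{HMPST93}, shows that one of its phases $\Psi$ satisfies
\[
\bigl|\E\,(-1)^{f_{k,\ell}}\,\Psi\bigr|\ \ge\ 1/W\enspace.
\]
It suffices to bound the left-hand side by $2\cdot2^{-k/20}$.

Write $\Psi=e(M/m)$ with $M=\sum_jc_jg_j$. By commutativity, each gate $g_j$ tests whether
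$\alpha_j(x)+\beta_j(y)\in S_j$, where $\beta_j$ collects the positions that depend on a bit
of $y$. Hence
\[
g_j(x,y)=\sum_{v}\ [\alpha_j(x)+v\in S_j]\cdot[\beta_j(y)=v]\enspace.
\]
So the rank of $M$ on a set $B$ is at most the sum, over $j$, of the number of values that
$\beta_j$ takes on $B$.

In case~(1), let $B$ be the set of all $y$. The rank is at most $sw$, and
Theorem~\ref{thm:correlation} applies by~\eqref{eq:budget}.

In case~(2), each $\beta_j$ is a sum of at most $2n$ independent terms in $[0,bC]$. Let $B$ be
the set of $y$ for which every $\beta_j(y)$ is within $2bC\sqrt{nk}$ of its mean. By
Hoeffding's inequality and $s\le n^{3/2}\le2^{3k/2}$, the complement of $B$ has probability at
most $2s\exp(-4k)\le2^{-k}$. On $B$, the rank of $M$ is at most $r=5bCs\sqrt{nk}$, and
$r\log m\le5bC\cdot cn^2/k$. By~\eqref{eq:budget} and Theorem~\ref{thm:correlation}, the
correlation is at most $2^{-k/20}+2^{-k}$. \qed
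\end{proof}

\section{Applications}\label{sec:applications}

We now draw consequences of Theorem~\ref{thm:weight}. The first two are lower bounds, for two
layers of counting alone and for two layers inside a Boolean circuit. The third is about the
Straubing Conjecture.

Throughout, $L\subseteq A^*$ is a non-solvable regular language with syntactic morphism
$\eta$. By Theorem~\ref{thm:solvable}, some $\eta(A^t)$ contains a non-solvable group $G$.
Choose a word $[z]\in A^t$ with image $z$ for each $z\in G$. Since $h_0\neq h_1$ in the
syntactic monoid, there are words $p,q$ such that the function
\[
(z_1,\dots,z_N)\ \longmapsto\ \text{``}\,p\,[z_1]\cdots[z_N]\,q\in L\,\text{''}
\]
is separating on $G^N$ for every $N\ge 1$. This substitution preserves the width of
commutative gates, and multiplies the multiplicity of symmetric gates by $t$. All lower bounds
below hold for the large enough lengths $n$ of the form $|p|+tN+|q|$, with constants that may
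depend on $L$.

\subsection{Depth-Two Circuits}

\begin{theorem}\label{thm:depthtwo}
Let $L$ be a non-solvable regular language, and fix $m$, $w$ and $D$.
\begin{enumerate}
\item[(1)] If $L$ is recognized by a Boolean function of $D$ gates $\MOD_m$ over $s$
commutative gates of width $w$, then $s=\Omega(n^2)$. In particular, depth-two $\MOD_m$
circuits for $L$ with arbitrary accepting sets have $\Omega(n^2)$ gates.
\item[(2)] Suppose that $L$ is recognized by a symmetric gate with polynomially many wires
over $s$ gates. Then $s=\Omega(n^2/\log^2n)$ if these are commutative of width $w$, and
$s=\Omega(n^{3/2}/\log^{5/2}n)$ if they are symmetric.
\item[(3)] Suppose that $L$ is recognized by a threshold gate with integer weights of total
absolute value $T$, over any number of $\MOD_m$ gates, each over at most $s$ commutative gates
of width $w$, where $s\ge n$. Then $\log T\ge\Omega(n^2/s)-O(1)$.
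\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lemma~\ref{lem:fourier} gives a representation of size $s$ and weight $m^{D/2}$. For the
constant $k=\lceil10D\log m\rceil+40$ we have $2^{k/20-1}>m^{D/2}$. So the condition in
Theorem~\ref{thm:weight}(1) fails, that is, $sw\log m>cN^2/k$. Letter tests wired directly to
the top gate are commutative gates of width $2$, and there are only $O(n)$ of them.

(2) The top gate is a $\MOD_{m'}$ gate with $m'=n^{O(1)}$, so there is a representation of
weight $n^{O(1)}$. Argue as in~(1), with $k$ a large constant multiple of $\log n$, using the
two cases of Theorem~\ref{thm:weight}.

(3) Let the circuit accept when $\sum_\nu t_\nu\varphi_\nu\ge\theta$, where $\theta$ is an
integer and $|\theta|\le T+1$. The function $2\theta-1-2\sum_\nu t_\nu\varphi_\nu$ is at least
$1$ on rejected words and at most $-1$ on accepted ones. Since
$2\varphi_\nu=1-(-1)^{\varphi_\nu}$, Lemma~\ref{lem:fourier} turns it into a representation of
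size $s$ and weight $O(T)$. Apply Theorem~\ref{thm:weight}(1) with
$k=\lfloor cN^2/(sw\log m)\rfloor$; if $k=0$ there is nothing to prove. \qed
\end{proof}

The first item also applies to programs over groups, which may read each position many times.

\begin{corollary}
Over any fixed finite metabelian group, programs recognizing a non-solvable regular language
have length $\Omega(n^2)$.
\end{corollary}

\begin{proof}
Embed the group in a wreath product $K\wr K'$ of finite abelian groups. Consider a program of
length $s$. The $K'$-component of its product is a commutative one-scan program. Each of the
$|K'|$ other components is a sum of $s$ elements of $K$, and each summand is determined by one
letter and by the $K'$-component of a prefix of the program. Each possible value of a summand
is therefore detected by a commutative gate of bounded width. Splitting $K$ into cyclic
groups, we see that acceptance is a Boolean function of boundedly many $\MOD_m$ gates over
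$O(s)$ such gates, for a fixed $m$. \qed
\end{proof}

\subsection{Two Layers inside a Boolean Circuit}

A \emph{sandwich circuit} with parameters $d,w,m$ has four parts, each reading the gates of
the previous one:
\begin{itemize}
\item a Boolean circuit of depth $d$ over the letter tests,
\item a layer of commutative gates of width $w$,
\item a layer of $\MOD_m$ gates,
\item a Boolean circuit of depth $d$, with one output.
\end{itemize}
The Boolean parts use conjunctions and disjunctions of unbounded fan-in, and free negations.
A value can cross a counting layer through a gate with a single input. The \emph{size} is the
number of gates, letter tests included.

\begin{theorem}\label{thm:sandwich}
For every $d$ there is $\delta>0$ such that, for every fixed $w$, sandwich circuits with
parameters $d,w$ and $m\le n^2$ for a non-solvable regular language have size at least
$n^{1+\delta}$.
\end{theorem}

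We remove the two Boolean parts separately. For the upper one we use the following result of
Bun, Kothari and Thaler, who show that one may take any $\gamma<2^{-d}$.

\begin{theorem}[\cite{BKT21}]\label{thm:bkt}
For every $d$ there is $\gamma\in(0,1)$ such that every Boolean circuit of depth $d$ with at
most $S$ gates and inputs is pointwise within $1/3$ of a real polynomial of degree
$O(S^{1-\gamma})$.
\end{theorem}

For the lower one we use a deterministic restriction, in the manner of Chaudhuri and
Radhakrishnan~\cite{CR96}.

\begin{lemma}\label{lem:restriction}
Consider a Boolean circuit of depth $d$ with at most $S$ gates, whose inputs each depend on
at most one of $N\le S$ variables ranging over $G$. One can fix some variables so that at
least $S/(9|G|S/N)^{3^d}$ remain free, and every gate depends on at most one free variable.
\end{lemma}

\begin{proof}
We treat one level at a time. Suppose that $n'$ variables are free and that every gate below
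the current level depends on at most one of them. Put $\rho=S/n'\ge1$ and $K=2|G|\rho$. Up to
negation, a gate of the current level is a conjunction of functions of distinct variables. So
if it depends on a variable, some value of that variable makes it constant.

As long as some variable affects more than $K$ gates of the level, one of its values makes
more than $2\rho$ of them constant, and we fix it to that value. This happens at most $n'/2$
times. Afterwards, at most $n'/4$ gates of the level depend on more than $4K$ variables, and
we make each of them constant by fixing one variable.

At least $n'/4$ variables remain, and each shares a gate of the level with at most $4K^2$
others. Greedily keep at least $n'/(4(4K^2+1))$ of them, no two sharing a gate, and fix the
rest arbitrarily. The new ratio satisfies $\rho'\le68|G|^2\rho^3$, so
$9|G|\rho'\le(9|G|\rho)^3$. Iterating $d$ times gives the bound. \qed
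\end{proof}

We now prove Theorem~\ref{thm:sandwich}.

\begin{proof}
Let $\gamma$ be as in Theorem~\ref{thm:bkt} and put $\delta=\gamma/(10\cdot3^d)$. Suppose that
there is a sandwich circuit of size at most $S=\lceil n^{1+\delta}\rceil$. It computes a
separating function on $G^N$ with $N=\Theta(n)$. Apply Lemma~\ref{lem:restriction} to its
first part. There remain
\[
n'=\Omega\bigl(n^{1-3^d\delta}\bigr)=\Omega\bigl(n^{1-\gamma/10}\bigr)
\]
free variables, and every gate of the first part depends on at most one of them. The gates of
the second part thus become commutative gates of width $w$ on the free variables.

The fixed variables are group elements, so they can be cancelled. Let $p_0,\dots,p_{n'}$ be
their products before, between and after the free positions. Substitute $p_{j-1}^{-1}z_j$ for
the $j$\textsuperscript{th} free variable, and also multiply the last one by $p_{n'}^{-1}$ on
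the right. The total product becomes $z_1\cdots z_{n'}$, so we have a separating function on
$G^{n'}$.

View the last part as a function from $\set{-1,1}^S$ to $\set{-1,1}$. By
Theorem~\ref{thm:bkt}, it is within $2/3$ of a multilinear polynomial of degree
$D=O(S^{1-\gamma})$. This polynomial is bounded by $5/3$ and has at most $(S+1)^D$ monomials.
By Parseval's identity, the absolute values of its coefficients sum to at most
$\frac53(S+1)^{D/2}$. Each monomial is a function of at most $D$ gates $\MOD_m$ over the
second part. Expanding it by Lemma~\ref{lem:fourier} and multiplying the result by $3$, we
obtain a representation of size $S$ and weight
\[
W\ \le\ 5\bigl((S+1)m\bigr)^{D/2}\ =\ 2^{O(S^{1-\gamma}\log n)}\enspace.
\]
Take $k=\lceil S^{1-\gamma/2}\rceil$. Since $(1+\delta)(2-\gamma/2)\le2-3\gamma/10$,
\[
k\cdot Sw\log m=O\bigl(n^{2-3\gamma/10}\log n\bigr)=o(n'^2)\enspace.
\]
As $S\ge n'$, this also gives $k=o(n')$. Theorem~\ref{thm:weight}(1) now yields
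$W\ge2^{k/20-1}$, a contradiction for large $n$. \qed
\end{proof}

\subsection{The Straubing Conjecture for Two Modular Layers}

\begin{definition}
A formula of $\FOMOD$ has \emph{two consecutive modular layers} if, on every branch of its
syntax tree, there are at most two modular quantifiers and no first-order quantifier between
them.
\end{definition}

\begin{theorem}\label{thm:straubing}
Let $L$ be a regular language defined by a two-variable sentence of $(\FOMOD)[\Arb]$ with two
consecutive modular layers. Then $L\in(\FOMOD)[\Reg]$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sandwich}, it suffices to build sandwich circuits of size $O(n)$ with
constant parameters. We follow the usual translation of two-variable logic~\cite{KLPT06}.

A subformula $Qy\,\psi(x,y)$ has at most one free variable, so it gives at most $n$ truth
values. Its scope $\psi$ is a Boolean combination of numerical predicates, of formulae in $x$
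alone, and of formulae in $y$ alone. For each position $y$, compute the conjunctions that
describe the possible truth values of the formulae in $y$. There are boundedly many, and
exactly one of them holds. For each position $x$ and each truth assignment to the formulae in
$x$, the quantifier is then a single Boolean or modular gate over these conjunctions. The
numerical predicates only decide its wiring. The right assignment is selected by a Boolean
function of boundedly many values. Each quantifier thus costs $O(n)$ gates and constant depth.

It remains to place these gates. Subformulae without modular quantifiers form the first part.
An innermost modular quantifier gives commutative gates of bounded width over the first part.
By the assumption on the layers, the c  onjunctions read by an outer modular quantifier are
Boolean combinations of boundedly many such gates and gates of the first part. They are
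therefore commutative gates of bounded width as well, and all of these form the second part.
The gates of the outer modular quantifiers form the third part, with $m$ a common multiple of
the moduli. Everything else is Boolean, is read by no modular gate, and forms the last part. \qed
\end{proof}

Two limitations are worth stating. Our argument does not treat a third counting layer, nor
first-order quantifiers between the two layers. It also stops at quadratic size: a grid of
side $t$ on $n$-bit inputs involves only $O(tn)$ random bits, while
Lemma~\ref{lem:grid} raises the correlation to the power $t^2$. A superpolynomial bound for
two layers of $\MOD_6$ gates on a regular language remains open.

\end{document}
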